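\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Z}{\underline{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rx}[1]{\textnormal{Rx}_{#1}}
\newcommand{\jb}{{\bar j}}

\begin{document}
\title{A Short Proof of the Feedback Capacity of Two-Receiver Broadcast Erasure Channels with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heindlmaier and Saeedi Bidokhti determined the feedback capacity region of the two-receiver broadcast packet erasure channel driven by a finite Markov chain. Their result is a linear program when past states are visible to the transmitter, and an exponentially convergent sequence of linear programs when they are hidden. A short, self-contained proof of both statements is given.

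The coding scheme has three rules and one retransmission queue per receiver. A counting argument yields a decoding guarantee for every individual erasure sequence, and the two sums in this guarantee average to the two constraints on the receiver's rate. No flow network, min-cut case analysis or stability theory is needed. The converse is also proved one erasure sequence at a time, and the exponential convergence is derived directly.
\end{abstract}

\section{Introduction}
Feedback cannot enlarge the capacity region of a physically degraded broadcast channel \cite{elgamal}, but it can for other broadcast channels \cite{ozarow}, and the size of the gain is rarely known. The broadcast packet erasure channel (BPEC) is an exception. For two receivers and no memory, Georgiadis and Tassiulas \cite{gt} showed that the feedback capacity region is described by
\begin{align*}
\frac{R_1}{1-\epsilon_1}+\frac{R_2}{1-\epsilon_{12}}\le 1,\qquad
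\frac{R_1}{1-\epsilon_{12}}+\frac{R_2}{1-\epsilon_2}\le 1,
\end{align*}
where $\epsilon_j$ is the erasure probability at receiver $j$ and $\epsilon_{12}$ is the probability of a simultaneous erasure. Their code adds two packets, each of which was overheard by the wrong receiver.

When the erasure statistics vary predictably, it can also pay to add two packets that have never been sent and to resolve the sum later. This operation is due to Kuo and Wang \cite{kw}, who built on the linear programming characterization of Wang and Han \cite{wh}. Heindlmaier and Saeedi Bidokhti \cite{hs} used it to find the capacity region of BPECs with a visible or hidden Markov state; see also the conference papers \cite{hrs,hs15}.

The difficult half of their theorem is achievability. In \cite{hs}, five actions move packets through six queues. Max-flow min-cut duality gives four bounds per receiver, and a case analysis \cite[Appendix E]{hs} adjusts the action probabilities until two of them are redundant. A further case analysis \cite[Appendix D]{hs} handles actions that are scheduled on empty queues, and queue stability is then converted into a block code. The proof in \cite{hs15} uses the same network. The earlier route in \cite{kw} uses seven operations and the theory of stochastic processing networks, and it assumes i.i.d.\ states.

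This paper proves the capacity theorems of \cite{hs} in their full generality. The simplifications are the following:
\begin{itemize}
\item The two kinds of retransmission are merged by a fixed priority rule, so that one retransmission serves every receiver that is waiting for one. Each receiver can then be analyzed with a single counter, and the two extra cuts never arise.
\item The analysis of the scheme is one deterministic statement (Lemma~\ref{lem:code}). It concerns block codes directly and covers empty queues. The action probabilities are the variables of the outer bound, used without adjustment.
\item The converse conditions on the whole channel realization and needs no auxiliary random variables. The visible and hidden cases share one proof in each direction.
\end{itemize}

The ingredients have earlier sources. The coding operations are those of \cite{gt,kw}. The priority rule is the two-receiver rule for broadcasting common packets with acknowledgments \cite{dft,kdf}, and counting each receiver's missing packets is in the spirit of \cite{ssm}. Looking back to the last time a queue was empty is classical \cite{loynes}. The converse reorganizes that of \cite{hs}, which gives one receiver the other's output as in \cite{ozarow} and treats erasures as in \cite{dh}. The Appendix is the standard contraction argument for hidden Markov chains \cite{bp,lm}, included so that no forgetting theorem has to be quoted. Our contribution is the merged scheme and its analysis. We use only basic entropy identities, Fano's inequality, the ergodic theorem, and the fact that an irreducible aperiodic stochastic matrix has a positive power.

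Sections~\ref{sec:notation} and~\ref{sec:model} fix the notation and the model, and Section~\ref{sec:main} states the theorems. The outer and inner bounds are proved in Sections~\ref{sec:outer} and~\ref{sec:inner}. Section~\ref{sec:memoryless} treats i.i.d.\ states, and Section~\ref{sec:concl} concludes.

\section{Notation}\label{sec:notation}
The receivers are $\Rx1$ and $\Rx2$. Throughout, $j\in\{1,2\}$ and $\jb=3-j$. We write $Y_j^t=(Y_{j,1},\dots,Y_{j,t})$, $\Z_m^t=(\Z_m,\dots,\Z_t)$ and $[x]^+=\max(x,0)$. A packet is an element of $\mathbb F_{2^\ell}$. Logarithms have base $2^\ell$, so a packet has entropy at most $1$.

\section{System Model}\label{sec:model}
The state $(S_t)_{t\in\mathbb Z}$ is a stationary, irreducible, aperiodic Markov chain on a finite set. Given the states, the erasure pairs $\Z_t=(Z_{1,t},Z_{2,t})\in\{0,1\}^2$ are independent, with laws $P_{\Z|S}(\cdot|S_t)$. In slot $t=1,\dots,n$ the transmitter sends a packet $X_t$. The output $Y_{j,t}$ at $\Rx j$ is an erasure symbol if $Z_{j,t}=1$. Otherwise $Y_{j,t}=X_t$, and we say that $\Rx j$ \emph{hears} the slot. The indicators
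\begin{align*}
B_{j,t}=1-Z_{j,t},\qquad B_{0,t}=1-Z_{1,t}Z_{2,t}
\end{align*}
record that $\Rx j$ hears and that somebody hears, respectively.

The message $W_j$ for $\Rx j$ consists of $k_j$ packets. The two messages are uniform, and independent of each other and of the states and erasures. The input $X_t$ is a function of $(W_1,W_2,F_t)$, where the feedback $F_t$ is
\begin{itemize}
\item[(i)] $F_t=(S_0,\dots,S_{t-1},\Z_1^{t-1})$ if the state is \emph{visible};
\item[(ii)] $F_t=\Z_1^{t-1}$ if the state is \emph{hidden}.
\end{itemize}
Randomized codes may be used freely, because some fixed value of the random seed does at least as well as the average.

As in \cite[Section III]{hs}, a reliable low-rate forward link carries control information. Thus $\Rx j$ decodes from $Y_j^n$ and a function of $F_{n+1}$. Our converse holds even if all of $F_{n+1}$ is revealed, and our scheme uses four control bits per slot.

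\begin{definition}
A pair $(R_1,R_2)\ge0$ is \emph{achievable} if, for every $\delta>0$ and all large $n$, there is a code with $k_j\ge n(R_j-\delta)$, $j=1,2$, for which both receivers decode correctly with probability at least $1-\delta$. The achievable pairs form a closed set, the \emph{capacity region}.
\end{definition}

\section{Main Results}\label{sec:main}
All regions below have the same form. A \emph{predictor} $G_t$ is either a window $\Z_{t-L}^{t-1}$ with $L\ge0$ or, in the visible case, the previous state $S_{t-1}$, for which we put $L=0$. In each case $G_t$ is a function of $F_t$ for $t>L$. On the support of $G_t$, let
\begin{align*}
P(g)=\Pr[G_t=g],\qquad p_i(g)=\Pr[B_{i,t}=1\mid G_t=g],\quad i=0,1,2.
\end{align*}
These do not depend on $t$. Let $\mc R(G)$ be the set of $(R_1,R_2)\ge0$ for which there are numbers $a_1(g),a_2(g)\in[0,1]$ such that, for $j=1,2$,
\begin{align}
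R_j&\le\lambda_j:=\sum_g P(g)\,p_0(g)\,a_j(g),\label{eq:lambda}\\
R_j&\le\mu_j:=\sum_g P(g)\,p_j(g)\,\bigl(1-a_\jb(g)\bigr).\label{eq:mu}
\end{align}
In the notation of \cite{hs}, $p_0=1-\epsilon_{12}$, $p_j=1-\epsilon_j$, $a_1=1-y$ and $a_2=1-x$. The next three statements are Theorems 1--3 of \cite{hs}.

\subsection{Visible Case}
Write $\mc R_S$ for $\mc R(G)$ with $G_t=S_{t-1}$.
\begin{theorem}\label{thm:visible}
With visible state, the capacity region equals $\mc R_S$.
\end{theorem}

\subsection{Hidden Case}
Write $\mc R_L$ for $\mc R(G)$ with $G_t=\Z_{t-L}^{t-1}$.
\begin{theorem}\label{thm:hidden}
With hidden state, the following hold.
\begin{itemize}
\item[(i)] For every $L$, each pair in $\mc R_L$ is achievable.
\item[(ii)] If all entries of $P_{\Z|S}$ are positive, there is a constant $\sigma\in(0,1)$, depending only on the channel, such that for every $L$ and every achievable $(R_1,R_2)$,
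\begin{align*}
\bigl([R_1-2(1-\sigma)^L]^+,\ [R_2-2(1-\sigma)^L]^+\bigr)\in\mc R_L .
\end{align*}
\end{itemize}
\end{theorem}

\subsection{Memoryless Case}
\begin{theorem}\label{thm:iid}
If the states are i.i.d., visible or hidden, the capacity region is described by the constraints of $\mc R_S$ together with $a_1(s)+a_2(s)\le1$ for all states $s$.
\end{theorem}

\section{Outer Bounds}\label{sec:outer}
\begin{prop}\label{prop:outer}
Suppose that a predictor satisfies, almost surely,
\begin{align}
\bigl|\E[B_{i,t}\mid F_t]-p_i(G_t)\bigr|\le\gamma\qquad\text{for all } t>L,\ i=0,1,2.\label{eq:gap}
\end{align}
If $(R_1,R_2)$ is achievable, then $([R_1-\gamma]^+,[R_2-\gamma]^+)\in\mc R(G)$.
\end{prop}
\begin{IEEEproof}
Fix a code and condition on $F_{n+1}=\omega$. The erasure pattern is then fixed, and the messages remain independent and uniform. Denote entropy and mutual information under this conditioning by $H_\omega$ and $I_\omega$, and put
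\begin{align*}
\alpha_{j,t}=H_\omega(X_t\mid W_\jb,Y_\jb^{t-1})\in[0,1].
\end{align*}
The feedback $F_t$ determines the map from $(W_1,W_2)$ to $(X_t,Y_\jb^{t-1})$. Hence $\alpha_{j,t}$ depends on $\omega$ only through $F_t$. Erased slots contribute nothing to the chain rule, so
\begin{align}
I_\omega(W_j;Y_j^n)&\le H_\omega(Y_1^n,Y_2^n\mid W_\jb)
=\sum_{t=1}^n B_{0,t}\,H_\omega(X_t\mid W_\jb,Y_1^{t-1},Y_2^{t-1})
\le\sum_{t=1}^n B_{0,t}\,\alpha_{j,t},\label{eq:c1}\\
I_\omega(W_j;Y_j^n)&=\sum_{t=1}^n B_{j,t}\,I_\omega(W_j;X_t\mid Y_j^{t-1})
\le\sum_{t=1}^n B_{j,t}\,(1-\alpha_{\jb,t}).\label{eq:c2}
\end{align}
The first step of \eqref{eq:c1} uses $I_\omega(W_j;Y_j^n)\le I_\omega(W_j;Y_1^n,Y_2^n\mid W_\jb)$, which holds because the messages are independent.

Now average over $\omega$. Let $a_j(g)=\frac1n\sum_{t=1}^n\E[\alpha_{j,t}\mid G_t=g]$, and let $\lambda_j,\mu_j$ be the resulting sums in \eqref{eq:lambda} and \eqref{eq:mu}. For $t>L$, conditioning on $F_t$ and using \eqref{eq:gap} gives
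\begin{align*}
\E[B_{0,t}\,\alpha_{j,t}]\le\E[p_0(G_t)\,\alpha_{j,t}]+\gamma,\qquad
\E[B_{j,t}(1-\alpha_{\jb,t})]\le\E[p_j(G_t)(1-\alpha_{\jb,t})]+\gamma .
\end{align*}
Each of the first $L$ slots contributes at most $1$ to \eqref{eq:c1} and \eqref{eq:c2}. If the error probability is at most $\delta$, Fano's inequality therefore yields
\begin{align*}
(1-\delta)k_j-1\le I(W_j;Y_j^n\mid F_{n+1})\le n\min(\lambda_j,\mu_j)+n\gamma+L .
\end{align*}
Insert $k_j\ge n(R_j-\delta)$ and divide by $n$. Let $\delta\to0$ and $n\to\infty$ along a sequence of codes for which the finitely many numbers $a_j(g)$ converge. The limits satisfy $R_j-\gamma\le\min(\lambda_j,\mu_j)$ for $j=1,2$.
\end{IEEEproof}

\subsection{Visible Case}
For $G_t=S_{t-1}$, the Markov property gives \eqref{eq:gap} with $\gamma=0$. This proves the converse in Theorem~\ref{thm:visible}.

\subsection{Hidden Case}
Assume that $P_{\Z|S}$ is positive, and choose $r$ so that the $r$-step transition matrix of the state is positive. For each string $z$ of $r$ erasure pairs, the matrix
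\begin{align*}
M_z(s,s')=\Pr[\Z_1^r=z,\ S_r=s'\mid S_0=s]
\end{align*}
is positive. There is thus a $\theta\in(0,\frac12]$ with $M_z(s,s')\ge\theta M_z(\tilde s,s')$ for all $z,s,\tilde s,s'$.

\begin{lemma}\label{lem:forget}
With hidden state and $G_t=\Z_{t-L}^{t-1}$, condition \eqref{eq:gap} holds with $\gamma=(1-\theta)^{\lfloor L/r\rfloor}$.
\end{lemma}
The proof is in the Appendix. With $1-\sigma=(1-\theta)^{1/r}$ we have $\gamma\le(1-\theta)^{L/r-1}\le2(1-\sigma)^L$, so Proposition~\ref{prop:outer} gives Theorem~\ref{thm:hidden}(ii). If the transition matrix is itself positive and there are at least two states, one may take $r=1$ and let $\sigma=\theta$ be its smallest entry.

\section{An Optimal Coding Scheme}\label{sec:inner}
\begin{prop}\label{prop:inner}
For every predictor, each pair in $\mc R(G)$ is achievable.
\end{prop}
This is the direct part of Theorem~\ref{thm:visible}, and it is Theorem~\ref{thm:hidden}(i). In the scheme, $a_j(g)$ is the probability that a slot is offered to a new packet for $\Rx j$. Then $\lambda_j$ is the rate at which such packets can be heard by somebody, and $\mu_j$ is the rate at which $\Rx j$ hears slots not offered to the other receiver.

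\subsection{Queue Model}
Message packets are identified by their labels. A packet is \emph{fresh} until somebody hears a transmission that involves it. The transmitter keeps two sets $\mc Q_1,\mc Q_2$ of packets, initially empty, where $\mc Q_j$ holds the packets still owed to $\Rx j$. A packet of either message may lie in both sets. Whenever a packet has to be chosen, the one with the smallest label is taken.

Before slot $t$ the transmitter picks two bits $A_{1,t},A_{2,t}$, and sets
\begin{align*}
\mc J_t=\{j:\ A_{j,t}=1\text{ and $W_j$ still has a fresh packet}\}.
\end{align*}
For $j\in\mc J_t$, let $w_j$ be a fresh packet of $W_j$.

\subsection{Packet Movement}
Slot $t$ follows one of three rules.
\begin{enumerate}
\item If $\mc J_t=\{j\}$, send $w_j$. If only $\Rx\jb$ hears, put $w_j$ into $\mc Q_j$.
\item If $\mc J_t=\{1,2\}$, send $w_1+w_2$. If $\Rx1$ hears, put $w_2$ into both queues. If only $\Rx2$ hears, put $w_1$ into both queues.
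\item If $\mc J_t=\emptyset$ and the queues share a packet, send it and call it both $u_1$ and $u_2$. If $\mc J_t=\emptyset$ and the queues are disjoint, send $u_1+u_2$ with $u_j\in\mc Q_j$, an empty queue contributing $0$. In either case, if $\Rx j$ hears and $\mc Q_j\ne\emptyset$, remove $u_j$ from $\mc Q_j$.
\end{enumerate}
The control link carries $(A_{1,t},A_{2,t},\Z_t)$. The rules refer only to labels, so each receiver can work out which packets were combined in every slot.

The following lemma holds for all sequences of bits and erasures.

\begin{lemma}\label{lem:code}
$\Rx j$ recovers $W_j$ after $n$ slots whenever
\begin{align}
\sum_{t=1}^{m}A_{j,t}B_{0,t}+\sum_{t=m+1}^{n}(1-A_{\jb,t})B_{j,t}\ \ge\ k_j\qquad\text{for all } m=0,\dots,n.\label{eq:cut}
\end{align}
\end{lemma}
\begin{IEEEproof}
\emph{Decoding.} Call a packet \emph{listed} if it is or has been in some queue. By induction on time, $\Rx j$ knows every listed packet outside $\mc Q_j$. Indeed, a packet enters $\mc Q_\jb$ alone only under rule 1, when $\Rx j$ has just heard it. A packet $u_j$ leaves $\mc Q_j$ only when $\Rx j$ hears either $u_j$ itself or $u_j+u_\jb$. In the latter case $u_\jb$ is listed and outside $\mc Q_j$, hence already known.

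Once a packet $w_j$ of $W_j$ is no longer fresh, it has been heard uncoded by $\Rx j$, or it is listed, or $\Rx j$ has heard $w_j+w_\jb$ with $w_\jb$ listed. So $\Rx j$ can decode as soon as $\mc Q_j$ is empty and $W_j$ has no fresh packets.

\emph{Counting.} After slot $t$, let $N_t$ be the number of packets of $W_j$ that are no longer fresh, and let $D_t=N_t-|\mc Q_j|$, with $N_0=D_0=0$. Since $N_n\le k_j$, it suffices to prove $D_n\ge k_j$. The rules give the following increments in slot $t$:
\begin{align*}
\begin{array}{l|ccc}
 & N & |\mc Q_j| & D\\ \hline
\mc J_t=\{j\} & B_{0,t} & B_{0,t}-B_{j,t} & B_{j,t}\\
\mc J_t=\emptyset,\ \mc Q_j\ne\emptyset & 0 & -B_{j,t} & B_{j,t}\\
\mc J_t=\{\jb\} & 0&0&0\\
\mc J_t=\{1,2\} & B_{0,t} & B_{0,t} & 0
\end{array}
\end{align*}
In the remaining case, $\mc J_t=\mc Q_j=\emptyset$, the queue stays empty.

Let $m\in\{0,\dots,n\}$ be the last time at which $\mc Q_j$ is empty. Then
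\begin{align*}
D_m=N_m=\min\Bigl(k_j,\ \sum_{t=1}^m A_{j,t}B_{0,t}\Bigr).
\end{align*}
Every slot $t>m$ ends with $\mc Q_j\neq\emptyset$ and so appears in the table. As $A_{\jb,t}=0$ implies $\jb\notin\mc J_t$, such a slot increases $D$ by at least $(1-A_{\jb,t})B_{j,t}$. Adding these increments to $D_m$ and using \eqref{eq:cut} gives $D_n\ge k_j$.
\end{IEEEproof}

\subsection{Probabilistic Scheme}
\begin{IEEEproof}[Proof of Proposition~\ref{prop:inner}]
Let $R_1,R_2,a_1,a_2$ satisfy \eqref{eq:lambda} and \eqref{eq:mu}. For $t>L$, set $A_{j,t}=1$ with probability $a_j(G_t)$, using independent coins. For $t\le L$, set $A_{j,t}=0$. The states, erasures and coins form a stationary ergodic process. By the ergodic theorem, almost surely,
\begin{align*}
\sum_{t=1}^m A_{j,t}B_{0,t}=m\lambda_j+o(m),\qquad
\sum_{t=1}^m(1-A_{\jb,t})B_{j,t}=m\mu_j+o(m).
\end{align*}
The maximum over $m\le n$ of an $o(m)$ error is $o(n)$. Hence, uniformly in $m\le n$, the left side of \eqref{eq:cut} is
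\begin{align*}
m\lambda_j+(n-m)\mu_j+o(n)\ \ge\ nR_j-o(n).
\end{align*}
Fix $\delta>0$ and let $k_j=\lceil n[R_j-\delta]^+\rceil$. Almost surely, \eqref{eq:cut} holds for both receivers and all large $n$; it is trivial if $k_j=0$. By Lemma~\ref{lem:code}, the error probability tends to $0$.
\end{IEEEproof}

\begin{remark}
For long packets the control link is dispensable, as in \cite{ggt}. The control bits fill $c=\lceil4n/\ell\rceil$ packets. For each $j$ with $\E B_{j,1}>0$, append $\lceil2c/\E B_{j,1}\rceil$ slots in which these packets are sent in order, each repeated until $\Rx j$ acknowledges it. By the ergodic theorem this succeeds with probability tending to $1$, and the rates shrink by a factor $1-O(1/\ell)$.
\end{remark}

\section{Memoryless Case}\label{sec:memoryless}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:iid}]
For i.i.d.\ states, $\E[B_{i,t}\mid F_t]$ is a constant $p_i$. The empty window therefore satisfies \eqref{eq:gap} with $\gamma=0$. By Propositions~\ref{prop:outer} and~\ref{prop:inner}, the capacity region is $\mc R_0$ in both the visible and the hidden case, and $\mc R_0=\mc R_S$ by Theorem~\ref{thm:visible}.

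It remains to show that the extra constraint excludes no point of $\mc R_0$. If $p_0=0$, take $a_1=a_2=0$. Otherwise lower each constant $a_j$ to $R_j/p_0$, which preserves \eqref{eq:lambda} and relaxes \eqref{eq:mu}. Then $p_0a_1=R_1\le p_1(1-a_2)\le p_0(1-a_2)$, so $a_1+a_2\le1$. Use these constants in every state.
\end{IEEEproof}

\section{Conclusion}\label{sec:concl}
The capacity theorems of \cite{hs} follow from two statements about a fixed erasure sequence: the bounds \eqref{eq:c1}--\eqref{eq:c2} and the decoding condition \eqref{eq:cut}. They involve the same two sums, with the conditional entropies $\alpha_{j,t}$ in place of the bits $A_{j,t}$, and the Markov structure enters only when the sums are averaged. The further results of \cite{hs} on max-weight scheduling and delayed feedback are separate from these theorems and were not considered here.

\appendix[Proof of Lemma~\ref{lem:forget}]
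Fix $t>L$, an index $i$ and a window value $g$. Define
\begin{align*}
v(s)=\Pr[G_t=g\mid S_{t-L-1}=s],\qquad
b(s)=\Pr[G_t=g,\ B_{i,t}=1\mid S_{t-L-1}=s].
\end{align*}
Given $S_{t-L-1}$, the erasures from slot $t-L$ on are independent of the earlier ones. On the event $G_t=g$, both $\E[B_{i,t}\mid F_t]$ and $p_i(g)$ are therefore convex combinations of the ratios $b(s)/v(s)$. It suffices to bound $\operatorname{osc}(b/v)$, the difference between the largest and the smallest ratio.

Cut $g$ into $q=\lfloor L/r\rfloor$ strings $z_1,\dots,z_q$ of length $r$ and a remainder. By the Markov property,
\begin{align*}
b=M_{z_1}\cdots M_{z_q}b_0,\qquad v=M_{z_1}\cdots M_{z_q}v_0
\end{align*}
for vectors with $0\le b_0\le v_0$ and $v_0>0$. Thus $\operatorname{osc}(b_0/v_0)\le1$.

Now take any $M=M_z$ and any vectors $b',v'$ with $v'>0$. Then
\begin{align*}
\frac{(Mb')(s)}{(Mv')(s)}=\sum_{s'}\nu_s(s')\frac{b'(s')}{v'(s')},\qquad
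\nu_s(s')=\frac{M(s,s')v'(s')}{(Mv')(s)} .
\end{align*}
Let $\bar M(s')=\max_sM(s,s')$, and let $\nu$ be the probability vector proportional to $\bar M(s')v'(s')$. From $\theta\bar M(s')\le M(s,s')\le\bar M(s')$ we get $\nu_s\ge\theta\nu$ for every $s$. The probability vectors $\nu_s$ thus share a common part of mass $\theta$, which cancels when two of the averages are subtracted. Hence
$\operatorname{osc}(Mb'/Mv')\le(1-\theta)\operatorname{osc}(b'/v')$.
Applying this $q$ times gives $\operatorname{osc}(b/v)\le(1-\theta)^q$. \hfill\IEEEQED

\end{document}
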